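\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

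\title{\Large\bfseries A Short Proof of Sharp Bounds for Lattice Coverings by Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu proved that the largest lattice covering density of an $n$-dimensional convex body, symmetric or not, lies between $cn\log n$ and $Cn\log n\,(\log\log n)^{10/3+o(1)}$.
OpenAI then removed the iterated logarithm.
We give a short proof of the theorem in this sharp form.

For the upper bound we keep the outline of the earlier proofs, but derive all their sampling and shearing steps from one fractional-moment inequality, which follows from Cauchy--Schwarz.
For the lower bound we use a different body: the Euclidean ball perturbed by a Gaussian polynomial of degree about $n^{1/5}$.
One application of Gordon's comparison inequality then replaces the analysis of spherical caps and Poisson witnesses.
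\end{abstract}

\section{Introduction}

\subsection{The extremal covering problem}

Let $K\subseteq\R^n$ be a convex body, that is, a compact convex set with an interior point.
A full-rank lattice $\Lambda$ is a \emph{covering lattice} for $K$ if $K+\Lambda=\R^n$.
The \emph{lattice covering density} $\theta_L(K)$ is the infimum of $\vol_n(K)/\det\Lambda$ over all covering lattices.
It depends only on the affine class of $K$.
Following~\cite{LL}, write $\Theta_L^{\mathrm{conv}}(n)$ for the supremum of $\theta_L(K)$ over all convex bodies in $\R^n$, and $\Theta_L^{\mathrm{sym}}(n)$ for the supremum over the origin-symmetric ones.

We use natural logarithms, and $|\cdot|$ denotes Euclidean norm or cardinality.
The dimension $n$ is always assumed to exceed a suitable absolute constant.

\subsection{Earlier bounds}

If arbitrary translates are allowed, density $(1+o(1))n\log n$ suffices for every body, by a theorem of Rogers~\cite{Rogers57}.
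For lattices, Rogers~\cite{Rogers59} obtained $n^{\log_2\log n+O(1)}$, and Ordentlich, Regev, and Weiss~\cite{ORW} obtained $O(n^2)$.
Coxeter, Few, and Rogers~\cite{CFR} showed that the ball needs density of order at least $n$.
Li and Liu~\cite[Theorem~1.1]{LL} nearly closed the gap by proving
\begin{equation}\label{eq:LL}
  cn\log n\le\Theta_L^{\mathrm{sym}}(n)\le\Theta_L^{\mathrm{conv}}(n)
  \le Cn\log n\,(\log\log n)^{10/3+o(1)},
\end{equation}
and they lowered the exponent $10/3$ in a companion note~\cite{LLC}.
Two preprints of OpenAI build on their methods.
The first~\cite{OAI1} improves the upper bound to $Cn\log n$.
The second~\cite{OAI2} extends the lower bound to coverings by arbitrary translates.

\subsection{Main results}

We prove \eqref{eq:LL} without the last factor.

\begin{theorem}\label{thm:main}
For some absolute constants $c,C>0$ and all large $n$,
\[
  cn\log n\le\Theta_L^{\mathrm{sym}}(n)\le\Theta_L^{\mathrm{conv}}(n)\le Cn\log n.
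\]
\end{theorem}

The two outer inequalities are proved separately.

\begin{theorem}\label{thm:upper}
For large $n$, every convex body $K\subseteq\R^n$ has $\theta_L(K)\le Cn\log n$, with $C$ absolute.
\end{theorem}

\begin{theorem}\label{thm:lower}
For large $n$, some origin-symmetric convex body $K\subseteq\R^n$ has $\theta_L(K)\ge n\log n/33000$.
\end{theorem}

Theorem~\ref{thm:upper} is due to OpenAI~\cite{OAI1}, and Theorem~\ref{thm:lower}, with an unspecified constant, is due to Li and Liu~\cite{LL}.
The contribution here is the proof.
We do not recover the translative lower bound of~\cite{OAI2}.

No lemma of \cite{LL,LLC,OAI1,OAI2} is assumed.
Apart from textbook facts, we quote three theorems: the Rogers--Schmidt estimate and the Eldan--Klartag theorem, on which \cite{LL} and \cite{OAI1} also rely, and Gordon's inequality.

\subsection{Ideas behind the upper bound}

Write $\R^n=\R^m\times\R^D$ with $D$ small, and call the factors horizontal and vertical.
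In a suitable position, the horizontal sections of $K$ have volumes governed by the Gaussian density.
A random horizontal lattice leaves a fraction $O(e^{-V})$ uncovered by a section of volume $V$, as long as $V\le m/10$.
An exact covering requires a fraction $e^{-Cn\log n}$, so many sections must cooperate.
After a random shear their uncovered fractions essentially multiply, provided that their heights form a binary tree.
Hence we need a vertical lattice in which every coset contains a binary tree with large total Gaussian weight and small individual weights.
We assemble it from blocks of dimensions $d,d^{0.9},d^{0.81},\ldots$, each of which evens out the weights of the previous one.

This outline is not ours.
Squaring the uncovered fraction by means of one extra coordinate goes back to Rogers~\cite{Rogers59}.
The use of Gaussian sections, the folded Gaussian, and simultaneous Boolean shifts is due to Li and Liu~\cite{LL}.
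The chain of shrinking blocks, the binary patterns, and the random subgroup that isolates typical points come from~\cite{OAI1}.
Exponential potentials for random subset sums appear in~\cite{OAI1}, which credits~\cite{LLC}, and in work of Jaber, Kumar, and Zuckerman~\cite{JKZ} on linear hashing.

The simplification comes from Lemma~\ref{lem:shift}, which allows a different function at each point of a binary tree.
Applied to exponentials, it shows that any small weights on a cube average a bounded function almost perfectly from below, at all base points at once.
This replaces the two-stage sampler, the decomposition of biased bits into fair ones, and the selection of usable anchors in~\cite{OAI1}.
Applied to indicators, it supplies the final shear.
We also treat only heights on a grid and reach the others by convexity, so we need neither model sections nor any pruning of light vertices.
As in~\cite{OAI1}, no Kakeya theorem is used.

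\subsection{Ideas behind the lower bound}

From Li and Liu~\cite{LL} we keep the overall plan: choose a random body, test a fixed lattice at $n^{\Omega(n)}$ separated points, and finish with a net of lattices.
Their body, like that of~\cite{OAI2}, is cut out by a Poisson family of slabs.
Most of the work in those proofs goes into the dependence among the cuts, through intersections of caps, a clustering procedure, overlap diagrams, and a continuous Janson inequality.

We instead multiply the radius of the ball in direction $u$ by $e^{-P_+(u)/n}$, where $P_+=\max\{P,0\}$ and $P$ is a Gaussian polynomial with covariance $\ip uv^k$.
This polynomial is the familiar pure spherical spin-glass Hamiltonian~\cite{CS}.
An even degree $k$ of order $n^{1/5}$ is low enough for the body to stay convex, and high enough for directions at distance $n^{-1/20}$ to be almost uncorrelated.
The event that all test points are covered is an intersection of unions of Gaussian inequalities.
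Gordon's theorem compares exactly such events, and it reduces the problem to independent variables.

\subsection{Organization}

Part~I proves Theorem~\ref{thm:upper}: Section~\ref{sec:tools} contains the tools, Section~\ref{sec:vertical} the vertical lattice, and Section~\ref{sec:upper} the covering.
Part~II can be read on its own.
After the tools in Section~\ref{sec:tools2}, it constructs the body in Section~\ref{sec:body}, treats one lattice in Section~\ref{sec:fixed} and all lattices in Section~\ref{sec:net}, and concludes in Section~\ref{sec:end}.

\part{The universal upper bound}

\section{Tools for the upper bound}\label{sec:tools}

Let $\gamma_d$ be the standard Gaussian density on $\R^d$, and let $\fl y$ be the coordinatewise integer part of $y$.
For $K\subseteq\R^m\times\R^D$, put $K_y=\{x\in\R^m:(x,y)\in K\}$.
Tori and finite groups carry their uniform probability measures, and $\overline F$ is the mean of a function $F$ on a finite group.
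For a lattice $L\subseteq\R^m$ and a Borel set $J$, let $\bar\rho(L+J)$ be the measure of the part of $\R^m/L$ outside the image of $J$.

\subsection{Sections, holes, and completion}

\begin{theorem}[Rogers~\cite{Rogers58}, Schmidt~\cite{Schmidt}]\label{thm:RS}
There is an absolute constant $C_0$ with the following property.
Let $m$ be large, and let $L$ be a Haar-random lattice of determinant one in $\R^m$.
If $J\subseteq\R^m$ is Borel and $0\le V\le\min\{\vol_m(J),m/10\}$, then $\E\,\bar\rho(L+J)\le C_0e^{-V}$.
\end{theorem}

Indeed, the form given in~\cite[Theorem~2.3]{ORW} is $\E\,\bar\rho(L+J)=e^{-V}+O(e^{-\eta_m})$ when $\vol_m(J)=V\le\eta_m$, where $\eta_m=\frac m4\log\frac{27}{16}-3\log m\ge m/10$.
Apply it to a subset of $J$ of volume $V$.

The next statement is the lower estimate in~\cite[Theorem~1]{EK}, for the uniform measure on an isotropic convex body.

\begin{theorem}[Eldan and Klartag]\label{thm:EK}
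There is an absolute constant $c_1>0$ such that, for large $n$ and $1\le D\le n^{c_1}$, every convex body in $\R^n$ has an affine image $K\subseteq\R^{n-D}\times\R^D$ with
\[
  \vol_{n-D}(K_y)\ge\tfrac12\gamma_D(y)\vol_n(K)\qquad\text{whenever }|y|\le n^{c_1}.
\]
\end{theorem}

We include a proof of the following version of Rogers' completion lemma~\cite{Rogers59}.

\begin{lemma}\label{lem:completion}
Let $K\subseteq\R^n$ be a convex body, $n\ge2$.
If $\bar\rho(\Lambda+K)\le n^{-2n}$, then $(1+1/n)K+\Lambda=\R^n$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the images of $K$ and $K/n$ in $\R^n/\Lambda$.
Multiplication by $n$ maps $A'$ onto $A$ and expands measure by at most $n^n$.
So $A'$ has measure at least $n^{-n}(1-n^{-2n})>n^{-2n}$.
Thus $x-A'$ meets $A$ for every $x$, and $A+A'$ is the whole torus.
By convexity, $K+K/n=(1+1/n)K$.
\end{proof}

\subsection{Random shifts along a binary set}

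Call $S\subseteq\Z^D$ \emph{binary} if, for every $i$, fixing the coordinates $s_{i+1},\ldots,s_D$ of a point $s\in S$ leaves at most two possible values of $s_i$.
Such a set has at most $2^D$ points, and every subset of a cube $t+\{0,Q\}^D$ is binary.
The definition also shows that binary sets can be stacked:
\begin{equation}\label{eq:stack}
  \text{if $S'$ and all $S_a$, $a\in S'$, are binary, then so is }\bigcup_{a\in S'}S_a\times\{a\}.
\end{equation}
For elements $z_1,\ldots,z_D$ of an abelian group, write $s\cdot z=\sum_is_iz_i$.

\begin{lemma}\label{lem:shift}
Let $S\subseteq\Z^D$ be binary.
Suppose that $X$ is a torus, or that $X$ is a finite abelian group and $S$ lies in a cube $t+\{0,Q\}^D$ with $Q$ coprime to $|X|$.
Let $f_s\colon X\to[0,\infty)$, $s\in S$, be bounded Borel functions, and let $z_1,\ldots,z_D$ be independent uniform elements of $X$.
Then
\[
  I=\int_X\prod_{s\in S}f_s(x+s\cdot z)\dd x
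  \qquad\text{satisfies}\qquad
  \E\,I^{\alpha}\le\prod_{s\in S}\Bigl(\int_Xf_s\Bigr)^{\alpha},
  \quad\text{where }\alpha=2^{-D}.
\]
\end{lemma}

\begin{proof}
We use induction on $D$; for $D=0$ the two sides are equal.
Split $S$ into two slices, possibly empty, on which the last coordinate equals $a$ and $b$, where $a\ne b$ and, in the finite case, $b-a=Q$.
Let $\Phi_a(x)$ and $\Phi_b(x)$ be the products over these slices with the term in $z_D$ omitted, and let $I_a$ and $I_b$ be their integrals.
These depend only on $z_1,\ldots,z_{D-1}$, and
\[
  I=\int_X\Phi_a(x)\,\Phi_b\bigl(x+(b-a)z_D\bigr)\dd x.
\]
Multiplication by $b-a$ maps $X$ onto itself, so $(b-a)z_D$ is uniform and $\E_{z_D}I=I_aI_b$.
By concavity of $u\mapsto u^\alpha$ and Cauchy--Schwarz,
\[
  \E\,I^\alpha\le\E\,(I_aI_b)^\alpha\le(\E\,I_a^{2\alpha})^{1/2}(\E\,I_b^{2\alpha})^{1/2}.
\]
Since $2\alpha=2^{-(D-1)}$, the induction hypothesis applies to both factors.
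\end{proof}

\begin{corollary}\label{cor:average}
In the finite case of Lemma~\ref{lem:shift}, let $F\colon X\to[0,H]$, and let $w_s\in[0,\eta]$, $s\in S$, be weights with sum $W$.
For every $\theta>0$,
\[
  \E\min_{x\in X}\sum_{s\in S}w_sF(x+s\cdot z)\ge(1-\theta\eta H)\,W\overline F-\frac{\log|X|}{\theta}.
\]
\end{corollary}

\begin{proof}
Take $f_s=e^{-\theta w_sF}$.
From $e^{-u}\le1-u+u^2$ for $u\ge0$ we get $\int_Xf_s\le\exp(-\theta(1-\theta\eta H)w_s\overline F)$.
If $G$ denotes the minimum in the statement, then $I\ge e^{-\theta G}/|X|$.
Jensen's inequality and Lemma~\ref{lem:shift} give
\[
  \exp\bigl(-\alpha(\theta\,\E G+\log|X|)\bigr)\le\E\,I^\alpha\le\exp\bigl(-\alpha\theta(1-\theta\eta H)W\overline F\bigr).
\]
Take logarithms.
\end{proof}

\section{The weighted vertical construction}\label{sec:vertical}

\subsection{A single block}

We first place almost all of a discretized Gaussian on cubes, at most one in each coset of a lattice.
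The cosets may receive very unequal weights.
What matters is that even the heaviest coset weighs much less than the reciprocal of the heaviest point.

\begin{lemma}\label{lem:block}
For every large $d$ there are a prime $Q\in[d^2,2d^2]$, a number $\tau>0$, a lattice $\Gamma$ with $Q\Z^d\subseteq\Gamma\subseteq\Z^d$, and a function $g\colon\Z^d\to[0,\infty)$ such that:
\begin{enumerate}
\item $g(\fl y)\le\tau^d\gamma_d(\tau y)$ for all $y\in\R^d$, and $g(\fl y)=0$ if $\|\tau y\|_\infty>\log d$;
\item $1-d^{-1/20}\le\sum_ag(a)\le1$;
\item within each coset of $\Gamma$, the support of $g$ lies in one translate of $\{0,Q\}^d$;
\item $w=g\det\Gamma$ is at most $\exp(-d^{2/3})$ at each point, and has sum at most $\exp(d^{0.56})$ on each coset.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Q$ by Bertrand's postulate, and put $h=\sqrt{2.5\log d}$ and $\tau=h/Q$.
For $a\in\Z$, define
\[
  p(a)=\tau\min_{a\le v\le a+1}\gamma_1(\tau v)\quad\text{if }-Q\le a<Q,
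  \qquad p(a)=0\quad\text{otherwise}.
\]
Every $g\le p^{\otimes d}$ satisfies (i).
The total mass $Z$ of $p$ obeys $1\ge Z\ge2\int_\tau^h\gamma_1\ge1-2d^{-5/4}$.

\emph{Folding.}
Identify $\F_Q$ with $\{0,\ldots,Q-1\}$, and set
\[
  f(t)=p(t)+p(t-Q),\qquad q(t)=\max\{p(t),p(t-Q)\}.
\]
The points in the support of $p^{\otimes d}$ that reduce to $t\in\F_Q^d$ form the cube $t-\{0,Q\}^d$.
On this cube, $p^{\otimes d}$ has sum $f^{\otimes d}(t)$ and maximum $q^{\otimes d}(t)$.
Let $T\in\F_Q^d$ have independent coordinates with law $f/Z$, and put
\[
  H_f=-\E\log f^{\otimes d}(T),\qquad H_q=-\E\log q^{\otimes d}(T).
\]
We have $\log(f/q)\ge(f-q)/f$, and $f(t)-q(t)=p(t)$ for $t\ge Q/2$.
Therefore
\begin{equation}\label{eq:gap}
  H_q-H_f\ge d\sum_{t\ge Q/2}p(t)\ge d\int_{h/2+1}^{h/2+2}\gamma_1=d^{11/16-o(1)}\ge2d^{2/3}.
\end{equation}
Put $u=d^{0.55}$, and let $B$ be the set of $t$ for which $\log f^{\otimes d}(t)$ and $\log q^{\otimes d}(t)$ are within $u$ of $-H_f$ and $-H_q$, respectively.
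Since $d^{-4}\le q\le f\le1$, both logarithms have variance $O(d\log^2d)$ at $T$.
Chebyshev's inequality gives $\Prb[T\notin B]=O(d^{-0.1}\log^2d)$.
Also $|B|\le e^{H_f+u}$, because $f^{\otimes d}$ has sum at most one.

\emph{Isolating the typical cubes.}
Let $k=\min\{d,\lceil(H_f+2u)/\log Q\rceil\}$, and choose a uniformly random subspace $U\subseteq\F_Q^d$ of codimension $k$.
A given nonzero vector lies in $U$ with probability at most $e^{-H_f-2u}$: this probability is zero if $k=d$, and at most $Q^{-k}$ otherwise.
Let $B'$ consist of those $t\in B$ for which $(t+U)\cap B=\{t\}$.
By a union bound, each $t\in B$ fails to be in $B'$ with probability at most $e^{-u}$.
Fix $U$ with $\Prb[T\in B\setminus B']\le e^{-u}$.

Let $\Gamma$ be the preimage of $U$ in $\Z^d$, and let $g$ be the restriction of $p^{\otimes d}$ to the preimage of $B'$.
Then (iii) holds, and $\sum g=Z^d\,\Prb[T\in B']$ gives (ii).
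Finally, $\det\Gamma=Q^k\le Qe^{H_f+2u}$.
So the sum of $w$ on a coset is at most $Qe^{3u}$, and by \eqref{eq:gap} each value of $w$ is at most $Q\exp(3u-2d^{2/3})$.
This gives (iv).
\end{proof}

\subsection{A chain of blocks}

The next proposition is all that the covering argument needs from this section.

\begin{proposition}\label{prop:vertical}
There is an absolute constant $c_0>0$ such that, for every large $d$, one can find $D\in[d,2d]$, a lattice $\Lambda_v\subseteq\Z^D$ with $\det\Lambda_v\le(2d^2)^D$, a positive diagonal matrix $\Delta$, and a function $g\colon\Z^D\to[0,\infty)$ with these properties:
\begin{enumerate}
\item $g(\fl y)\le\gamma_D(\Delta y)\det\Delta$ for all $y\in\R^D$, and $g(\fl y)=0$ if $|\Delta y|>d$;
\item $w=g\det\Lambda_v$ is at most $\exp(-d^{2/3})$ everywhere;
\item every coset of $\Lambda_v$ in $\Z^D$ contains a binary set on which $w$ has sum at least $c_0$.
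\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large absolute constant $d_*$.
Put $d_1=d$ and $d_{j+1}=\lceil d_j^{0.9}\rceil$, and stop at the last index $J$ with $d_J\ge d_*$.
The $d_j$ at least halve at each step.
So, if $d_*$ is large and $d$ is large in terms of $d_*$,
\[
  J\ge2,\qquad d_J\le d_*^2,\qquad D\coloneqq\sum_{j\le J}d_j\le2d,\qquad 3\sum_{j\le J}d_j^{-1/20}\le\tfrac12.
\]
Take $Q_j,\tau_j,\Gamma_j,g_j,w_j$ from Lemma~\ref{lem:block} in dimension $d_j$.
Let $X_j=\Z^{d_j}/\Gamma_j$, and let $W_j(t)$ be the sum of $w_j$ on the coset $t\in X_j$.
Then $W_j\le\exp(d_j^{0.56})$ and $1-d_j^{-1/20}\le\overline{W_j}\le1$.
Write $D_j=d_1+\cdots+d_j$, and let $\pi_j\colon\Z^{D_j}\to X_j$ reduce the last $d_j$ coordinates modulo $\Gamma_j$.

We construct lattices $\Lambda_j\subseteq\Z^{D_j}$ of determinant $|X_1|\cdots|X_j|$ and functions $F_j$ on $X_j$ such that
\begin{equation}\label{eq:mean}
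  0\le F_j\le W_j,\qquad\overline{F_j}\ge1-3\sum_{i\le j}d_i^{-1/20},
\end{equation}
and such that, for every $y\in\Z^{D_j}$,
\begin{equation}\label{eq:invariant}
  y+\Lambda_j\text{ contains a binary set on which }w_1\otimes\cdots\otimes w_j\text{ has sum at least }F_j(\pi_j(y)).
\end{equation}
Start with $\Lambda_1=\Gamma_1$ and $F_1=W_1$.

\emph{The next function.}
Let $j<J$, choose $z\in X_j^{d_{j+1}}$ uniformly, and define
\[
  F_{j+1}(t)=\min_{x\in X_j}\sum_{a\in t}w_{j+1}(a)F_j(x+a\cdot z)\qquad(t\in X_{j+1}).
\]
Bounding the minimum by the mean gives $F_{j+1}\le\overline{F_j}\,W_{j+1}\le W_{j+1}$.
The order of $X_j$ is a power of $Q_j$, and $Q_{j+1}<Q_j$.
By Lemma~\ref{lem:block}(iii) and (iv), Corollary~\ref{cor:average} therefore applies to each $t$, with
\[
  H=\exp(d_j^{0.56}),\qquad\eta=\exp(-d_j^{0.6}),\qquad\theta=d_j^3.
\]
Both $\theta\eta H$ and $\theta^{-1}\log|X_j|$ are at most $1/d_j$.
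Averaging over $t$, we obtain
\[
  \E\,\overline{F_{j+1}}\ge(1-1/d_j)\,\overline{W_{j+1}}\;\overline{F_j}-1/d_j\ge\overline{F_j}-3d_{j+1}^{-1/20}.
\]
Hence we can fix $z$ so that \eqref{eq:mean} holds for $j+1$.

\emph{The next lattice.}
Choose a homomorphism $\phi\colon\Z^{d_{j+1}}\to\Z^{D_j}$ with $\pi_j(\phi(a))=a\cdot z$, and set
\begin{equation}\label{eq:next}
  \Lambda_{j+1}=\{(\lambda+\phi(a),a):\lambda\in\Lambda_j,\ a\in\Gamma_{j+1}\}.
\end{equation}
Its determinant is $|X_{j+1}|\det\Lambda_j$.
A coset $(y,y')+\Lambda_{j+1}$ is the union of the layers
\[
  \bigl(y+\phi(a-y')+\Lambda_j\bigr)\times\{a\},\qquad a\in y'+\Gamma_{j+1}.
\]
Put $x=\pi_j(y-\phi(y'))$.
By \eqref{eq:invariant}, the layer at $a$ contains a binary set on which $w_1\otimes\cdots\otimes w_{j+1}$ has sum at least $w_{j+1}(a)F_j(x+a\cdot z)$.
The values of $a$ with $w_{j+1}(a)>0$ lie in one cube.
By \eqref{eq:stack}, the sets in these layers together form a binary set, and its weight is at least $F_{j+1}(y'+\Gamma_{j+1})$.
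This proves \eqref{eq:invariant} for $j+1$.

\emph{The last block.}
Define $\Lambda_v$ by the same formula \eqref{eq:next} as $\Lambda_J$, but let $a$ range over all of $\Z^{d_J}$.
Then $\Lambda_J$ has index $|X_J|$ in $\Lambda_v$, and $\pi_J(\Lambda_v)=X_J$.
Since $\overline{F_J}\ge1/2$, every coset of $\Lambda_v$ contains a point $y$ with $F_J(\pi_J(y))\ge1/2$.
Let $g=g_1\otimes\cdots\otimes g_J$, and let $\Delta$ multiply the $j$th block by $\tau_j$.
Then $w=|X_J|^{-1}\,w_1\otimes\cdots\otimes w_J$.
As $d_J\le d_*^2$, the order $|X_J|$ is bounded by an absolute constant, and \eqref{eq:invariant} gives (iii).
The other assertions follow from Lemma~\ref{lem:block}, using $|X_j|\le(2d^2)^{d_j}$ and $\sqrt D\log d\le d$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:vertical} with $d=\lceil(\log\log n)^2\rceil$, and put
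\[
  m=n-D,\qquad\rho=\frac6{c_0}\,n\log n,\qquad M=n^{3D},\qquad V(s)=\frac\rho2\,w(s).
\]
Then $2^D=n^{o(1)}$ and $\det\Lambda_v\le n^D$.
Since $d^{2/3}\ge(\log\log n)^{4/3}$, we also have $V(s)\le m/10$ for all $s$.

Take the affine image of $K$ given by Theorem~\ref{thm:EK}.
Apply $\Delta^{-1}$ to the vertical coordinates, and dilate the horizontal ones until $\vol_n(K)=\rho\det\Lambda_v$.
By Proposition~\ref{prop:vertical}(i), the resulting body satisfies
\begin{equation}\label{eq:sections}
  \vol_m(K_y)\ge\tfrac12g(\fl y)\vol_n(K)=V(\fl y)\qquad\text{for every }y\in\R^D.
\end{equation}

Let $\mathcal Y$ be a set of representatives of $\frac1n\Z^D$ modulo $\Lambda_v$, so that $|\mathcal Y|\le n^{2D}$.
For $y\in\mathcal Y$, choose a binary set $S_y\subseteq\fl y+\Lambda_v$ with $\sum_{s\in S_y}w(s)\ge c_0$.
For $s\in S_y$, put $y_s=y-\fl y+s$, and note that $\fl{y_s}=s$.

\emph{The horizontal lattice.}
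There are at most $2^Dn^{2D}<M/C_0$ pairs $(y,s)$.
By \eqref{eq:sections}, Theorem~\ref{thm:RS}, and Markov's inequality, some lattice $L\subseteq\R^m$ of determinant one satisfies
\[
  \bar\rho(L+K_{y_s})\le Me^{-V(s)}\qquad\text{for all these pairs}.
\]
Let $X=\R^m/L$, and let $f_{y,s}$ be the indicator of the part of $X$ outside the image of $K_{y_s}$.

\emph{The shear.}
For uniform $z\in X^D$, consider $I_y=\int_X\prod_{s\in S_y}f_{y,s}(x+s\cdot z)\dd x$.
By Lemma~\ref{lem:shift} and Markov's inequality, $I_y$ exceeds $M^{2^D}\prod_s\int_Xf_{y,s}$ with probability at most $1/M$.
As $|\mathcal Y|<M$, we can fix $z$ such that, for every $y\in\mathcal Y$,
\[
  I_y\le M^{2^{D+1}}\exp\Bigl(-\sum_{s\in S_y}V(s)\Bigr)\le\exp\bigl(n^{o(1)}-3n\log n\bigr)\le n^{-2n}.
\]
Lift $s\mapsto s\cdot z$ to a homomorphism $\phi\colon\Z^D\to\R^m$, and define
\[
  \Lambda=\{(\ell+\phi(\lambda),\lambda):\ell\in L,\ \lambda\in\Lambda_v\}.
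\]
Then $\vol_n(K)/\det\Lambda=\rho$.
Suppose that $y\in\mathcal Y$ and $(x,y)\notin K+\Lambda$.
For each $s\in S_y$, taking $\lambda=s-\fl y$ shows that $x-\phi(\fl y)+\phi(s)\notin K_{y_s}+L$.
Hence the uncovered points at height $y$ have measure at most $I_y\le n^{-2n}$ in $X$.
By periodicity, the bound $n^{-2n}$ holds at every height in $\frac1n\Z^D$.

\emph{Completion.}
Fix $a\in\Z^D$ with $w(a)>0$.
Any $y\in\R^D$ can be written as $y'+v/n$ with $y'\in\frac1n\Z^D$ and $\fl v=a$.
By \eqref{eq:sections}, there is a point $(x_0,v)\in K$.
Whenever $(x,y')\in K+\Lambda$, convexity gives
\[
  (x+x_0/n,\,y)=(x,y')+\tfrac1n(x_0,v)\in(1+1/n)K+\Lambda.
\]
Thus $(1+1/n)K+\Lambda$ misses measure at most $n^{-2n}$ at every height, and so $\bar\rho(\Lambda+(1+1/n)K)\le n^{-2n}$.
By Lemma~\ref{lem:completion}, $\Lambda$ is a covering lattice for $(1+1/n)^2K$.
Therefore $\theta_L(K)\le e^2\rho$.
\end{proof}

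\part{The worst-case lower bound}

\section{Tools for the lower bound}\label{sec:tools2}

The notation of Part~I is no longer in force.
Let $B$ be the Euclidean unit ball in $\R^n$, let $\kappa_n$ be its volume, and let $\sigma$ be the uniform probability measure on $\Sph^{n-1}$.

\begin{theorem}[Gordon~{\cite[Theorem~1.1]{Gordon}}]\label{thm:gordon}
Let $(Y_{ij})$ and $(Y'_{ij})$ be centered Gaussian arrays, indexed by $1\le i\le T$ and $1\le j\le m_i$, with $\E Y_{ij}^2=\E(Y'_{ij})^2$.
Assume that
\[
  \E Y_{ij}Y_{ij'}\ge\E Y'_{ij}Y'_{ij'}
  \qquad\text{and}\qquad
  \E Y_{ij}Y_{i'j'}\le\E Y'_{ij}Y'_{i'j'}\quad(i\ne i')
\]
for all indices.
Then, for all real numbers $b_{ij}$,
\[
  \Prb\bigl[\forall i\ \exists j:Y_{ij}\le b_{ij}\bigr]\le\Prb\bigl[\forall i\ \exists j:Y'_{ij}\le b_{ij}\bigr].
\]
\end{theorem}

The usual statement has rows of equal length and the events $Y_{ij}\ge b_{ij}$.
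Repeating entries and changing signs gives the form above.

We also use two textbook facts.
Bernstein's inequality~\cite[Chapter~X]{Zygmund} says that $\|f'\|_\infty\le k\|f\|_\infty$ for every trigonometric polynomial $f$ of degree at most $k$.
If $v_1,\ldots,v_n$ are linearly independent vectors of a lattice in $\R^n$, then the lattice has a basis inside $\sum_i[0,1]v_i$; see~\cite[Chapter~I]{Cassels}.

\section{The random body}\label{sec:body}

Put $k=2\lceil n^{1/5}\rceil$.
With independent standard Gaussian coefficients, define
\[
  P(u)=\sum_{i_1,\ldots,i_k=1}^n\zeta_{i_1\ldots i_k}\,u_{i_1}\cdots u_{i_k}\qquad(u\in\Sph^{n-1}).
\]
Since $k$ is even, $P$ is an even function and $\E P(u)P(v)=\ip uv^k\ge0$.
Let
\[
  K=\bigl\{ru:u\in\Sph^{n-1},\ 0\le r\le e^{-P_+(u)/n}\bigr\}\subseteq B.
\]
For $x\in B$, call $t(x)=-n\log|x|\in[0,\infty]$ the \emph{depth} of $x$.
A nonzero $x\in B$ lies in $K$ exactly when
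\begin{equation}\label{eq:member}
  P(x/|x|)\le t(x).
\end{equation}

\begin{proposition}\label{prop:body}
With probability at least $1/2$, the set $K$ is an origin-symmetric convex body that contains $\frac12B$ and has volume at least $\kappa_n/e$.
\end{proposition}

\begin{proof}
On each great circle, $P$ is a trigonometric polynomial of degree at most $k$ in the arc length.
Take a net of $\Sph^{n-1}$ of geodesic mesh $1/(2k)$ with at most $(1+8k)^n\le n^n$ points.
By Bernstein's inequality, $\|P\|_\infty$ is at most twice the maximum of $|P|$ on the net.
Each value of $P$ is standard Gaussian, so a union bound gives $\|P\|_\infty\le4\sqrt{n\log n}$ with probability $1-o(1)$.

On this event, $K\supseteq\frac12B$, and $|P''|\le k^2\|P\|_\infty<n$ along every great circle.
Define $N(x)=|x|\,e^{P(x/|x|)/n}$ and $N(0)=0$.
In polar coordinates on any plane through the origin, $N=rH(\vartheta)$ with $H=e^{P/n}$.
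The Hessian of this planar function has eigenvalues $0$ and
\[
  \frac{H+H''}r=\frac Hr\Bigl(1+\frac{P''}n+\frac{(P')^2}{n^2}\Bigr)>0.
\]
Thus $N$ is convex on every line that avoids the origin, and by continuity on every line.
Hence $K=B\cap\{N\le1\}$ is convex and origin-symmetric.

Polar integration and Jensen's inequality give
\[
  \vol_n(K)=\kappa_n\int e^{-P_+}\dd\sigma\ge\kappa_n\exp\Bigl(-\int P_+\dd\sigma\Bigr).
\]
The last integral has expectation $1/\sqrt{2\pi}<0.4$, so it is at most $1$ with probability at least $0.6$.
\end{proof}

\section{A fixed lattice}\label{sec:fixed}

Put
\[
  R=\frac{n\log n}{2000},\qquad T=\lceil n^{n/25}\rceil,
\]
and fix a lattice $\Lambda$ with $\det\Lambda\ge\kappa_n/R$.
The \emph{residuals} of $y\in\R^n/\Lambda$ are the points of $(y+\Lambda)\cap B$.
The point $y$ is covered by $K+\Lambda$ if and only if one of its residuals lies in $K$.

\begin{lemma}\label{lem:targets}
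There are $y_1,\ldots,y_T\in\R^n/\Lambda$ whose residuals $x_{ij}$, with depths $t_{ij}$ and directions $u_{ij}=x_{ij}/|x_{ij}|$, satisfy
\[
  \sum_j(1+t_{ij}^2)\le6R\quad\text{for every }i,
  \qquad\text{and}\qquad
  \ip{u_{ij}}{u_{i'j'}}^k\le n^{-6}\quad\text{whenever }i\ne i'.
\]
\end{lemma}

\begin{proof}
The points of $B$ of depth greater than $s$ have volume $\kappa_ne^{-s}$.
So, for a uniform $y\in\R^n/\Lambda$, the sum of $1+t(x)^2$ over the residuals of $y$ has mean
\[
  \frac{\kappa_n}{\det\Lambda}\int_0^\infty(1+s^2)e^{-s}\dd s\le3R.
\]
Hence this sum is at most $6R$ on a set of measure at least $1/2$.

Put $\delta=n^{-1/20}$.
Choose the $y_i$ one at a time from this set, avoiding the images of $\pm y_{i'}+\delta B$ for all $i'<i$.
These images have total measure at most $2TR\delta^n<1/2$, so $T$ choices are possible.
Residuals $x,x'$ of different points $y_i$ then satisfy $|x\pm x'|>\delta$ for both signs.
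Every residual has $1-|x|\le t(x)/n\le\sqrt{6R}/n\le\delta/4$.
Their directions therefore satisfy $|u\pm u'|\ge\delta/2$, that is, $|\ip u{u'}|\le1-\delta^2/8$.
Finally, $e^{-k\delta^2/8}\le\exp(-n^{1/10}/4)\le n^{-6}$.
\end{proof}

\begin{proposition}\label{prop:fixed}
If $\det\Lambda\ge\kappa_n/R$, then $\Prb[K+\Lambda=\R^n]\le e^{-n^5}$.
\end{proposition}

\begin{proof}
Take the points of Lemma~\ref{lem:targets}.
We may assume that each has a residual, since otherwise $K+\Lambda$ never covers.
By \eqref{eq:member}, a covering implies the event
\[
  \mathcal C=\bigl\{\forall i\ \exists j:P(u_{ij})\le t_{ij}\bigr\}.
\]
Let $Z_0,\ldots,Z_T$ and $\xi_{ij}$ be standard Gaussians, independent of each other and of $P$, and set
\[
  Y_{ij}=P(u_{ij})+n^{-3}Z_i,\qquad Y'_{ij}=\xi_{ij}+n^{-3}Z_0.
\]
All entries have variance $1+n^{-6}$, and any two distinct entries of $Y'$ have covariance $n^{-6}$.
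The covariances of $Y$ are at least $n^{-6}$ within a row, because $k$ is even, and at most $n^{-6}$ between rows, by Lemma~\ref{lem:targets}.
So Theorem~\ref{thm:gordon} applies.
The event $\max_{1\le i\le T}Z_i\le n^3$ is independent of $\mathcal C$ and has probability at least $1-Te^{-n^6/2}\ge1/2$.
Consequently,
\begin{align*}
  \tfrac12\Prb[\mathcal C]
  &\le\Prb\bigl[\forall i\ \exists j:Y_{ij}\le t_{ij}+1\bigr]
  \le\Prb\bigl[\forall i\ \exists j:Y'_{ij}\le t_{ij}+1\bigr]\\
  &\le\Prb[Z_0<-n^3]+\prod_{i=1}^T\Bigl(1-\prod_j\Prb[\xi_{ij}>t_{ij}+2]\Bigr).
\end{align*}
For $t\ge0$ and a standard Gaussian $\xi$, integrating over $[t+2,t+3]$ gives
\[
  \Prb[\xi>t+2]\ge(2\pi)^{-1/2}e^{-(t+3)^2/2}\ge e^{-10(1+t^2)}.
\]
Each inner product over $j$ is therefore at least $e^{-60R}$.
Since $Te^{-60R}\ge n^{n/100}$, we conclude that
\[
  \Prb[\mathcal C]\le2e^{-n^6/2}+2\exp(-n^{n/100})\le e^{-n^5}.\qedhere
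\]
\end{proof}

\section{From one lattice to all lattices}\label{sec:net}

The following rounding argument is a variant of the one in~\cite{LL}.

\begin{lemma}\label{lem:net}
There is a family $\mathcal N$ of at most $e^{n^4}$ lattices, each of determinant at least $\kappa_n/R$, with this property.
If a convex body $K$ with $\frac12B\subseteq K\subseteq B$ has a covering lattice of determinant at least $6\kappa_n/R$, then it has a covering lattice in $\mathcal N$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ consist of the lattices $(1+1/n)^{-1}G'\Z^n$ of determinant at least $\kappa_n/R$, where the entries of the matrix $G'$ are multiples of $n^{-4n}$ in $[-3n,3n]$.
Then $\log|\mathcal N|=O(n^3\log n)$.

Suppose that $K+\Lambda=\R^n$ and $\det\Lambda\ge6\kappa_n/R$.
In particular $\det\Lambda\ge n^{-n}$.
Given a proper subspace and a unit vector $u$ orthogonal to it, some point of $\Lambda$ is within distance $1$ of $2u$.
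This point has norm at most $3$ and lies outside the subspace.
So $\Lambda$ contains $n$ independent vectors of norm at most $3$, and hence has a basis matrix $G$ whose columns have norm at most $3n$.
In operator norm, $\|G\|\le n^2$ and $\|G^{-1}\|\le\|G\|^{n-1}/\det\Lambda\le n^{3n}$.

Round the entries of $G$ toward zero to multiples of $n^{-4n}$, obtaining $G'$.
The matrix $A=G'G^{-1}$ satisfies $\|A-I\|\le n^{1-n}\le1/(2n)$.
Hence
\[
  |\det A|\ge\bigl(1-\tfrac1{2n}\bigr)^n\ge\tfrac12
  \qquad\text{and}\qquad
  AK\subseteq K+\tfrac1{2n}B\subseteq(1+1/n)K.
\]
Since $AK+A\Lambda=\R^n$, the lattice $(1+1/n)^{-1}G'\Z^n$ is a covering lattice for $K$.
Its determinant is at least $\det\Lambda/(2e)\ge\kappa_n/R$, so it belongs to $\mathcal N$.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:fixed}, the probability that some member of $\mathcal N$ is a covering lattice for the random set $K$ is at most $e^{n^4-n^5}<1/2$.
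So there is a realization with the properties in Proposition~\ref{prop:body} and with no covering lattice in $\mathcal N$.
By Lemma~\ref{lem:net}, all its covering lattices have determinant less than $6\kappa_n/R$.
Therefore
\[
  \theta_L(K)\ge\frac{\kappa_n/e}{6\kappa_n/R}=\frac R{6e}\ge\frac{n\log n}{33000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The outer inequalities are Theorems~\ref{thm:lower} and~\ref{thm:upper}, and the middle one holds by inclusion of the two classes of bodies.
Since $\log\log n\ge1$ for large $n$, this also proves \eqref{eq:LL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cassels}
J.~W.~S. Cassels.
\emph{An Introduction to the Geometry of Numbers}.
Springer, 1959.

\bibitem{CFR}
H.~S.~M. Coxeter, L.~Few, and C.~A. Rogers.
Covering space with equal spheres.
\emph{Mathematika} 6 (1959), 147--157.

\bibitem{CS}
A.~Crisanti and H.-J. Sommers.
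The spherical $p$-spin interaction spin glass model: the statics.
\emph{Z. Phys. B} 87 (1992), 341--354.

\bibitem{EK}
R.~Eldan and B.~Klartag.
Pointwise estimates for marginals of convex bodies.
\emph{J. Funct. Anal.} 254 (2008), 2275--2293.

\bibitem{Gordon}
Y.~Gordon.
Some inequalities for Gaussian processes and applications.
\emph{Israel J. Math.} 50 (1985), 265--289.

\bibitem{JKZ}
M.~Jaber, V.~M. Kumar, and D.~Zuckerman.
Linear hashing is optimal.
arXiv:2505.14061, 2025.

\bibitem{LL}
H.~Li and X.~Liu.
Nearly sharp bounds for lattice coverings by convex bodies.
arXiv:2607.28429, 2026.

\bibitem{LLC}
H.~Li and X.~Liu.
Companion note on two-stage binary correction, 2026.
Cited as described in \cite{LL} and \cite{OAI1}.

\bibitem{OAI1}
OpenAI.
A single-lattice covering bound of order $n\log n$.
Preprint, September 23, 2026, \url{https://github.com/openai/math}, result 092.

\bibitem{OAI2}
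OpenAI.
Translative covering densities of order $n\log n$.
Preprint, September 23, 2026, \url{https://github.com/openai/math}, result 092.

\bibitem{ORW}
O.~Ordentlich, O.~Regev, and B.~Weiss.
New bounds on the density of lattice coverings.
\emph{J. Amer. Math. Soc.} 35 (2022), 295--308.

\bibitem{Rogers57}
C.~A. Rogers.
A note on coverings.
\emph{Mathematika} 4 (1957), 1--6.

\bibitem{Rogers58}
C.~A. Rogers.
Lattice coverings of space: the Minkowski--Hlawka theorem.
\emph{Proc. London Math. Soc.} (3) 8 (1958), 447--465.

\bibitem{Rogers59}
C.~A. Rogers.
Lattice coverings of space.
\emph{Mathematika} 6 (1959), 33--39.

\bibitem{Schmidt}
W.~M. Schmidt.
The measure of the set of admissible lattices.
\emph{Proc. Amer. Math. Soc.} 9 (1958), 390--403.

\bibitem{Zygmund}
A.~Zygmund.
\emph{Trigonometric Series}, second edition.
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
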